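# Nearly optimal security of six-round Feistel ciphers built from permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Feistel network turns round functions on $n$ bits into a permutation of $2n$ bits. With independent random round functions, six rounds are known to withstand nearly $2^n$ adaptive encryption and decryption queries. With random round *permutations*, which model a block cipher, this level of security was known for seven rounds, and only the birthday bound was known for six. We prove that six rounds suffice: every adversary making $q$ queries has advantage $O(n^8q/2^n)$. The resulting query threshold is optimal up to a polynomial factor in $n$. The two outer permutations may be replaced by polynomial hash functions. The proof couples the cipher to an experiment with independent uniform answers, and it controls the internal collisions that the adversary can force.

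*Key words.* Feistel network, Luby–Rackoff cipher, strong pseudorandom permutation, coupling, sampling without replacement.

## 1. Introduction

Let $G=\mathbb F_2^n$ and $N=2^n$, and write $+$ for bitwise addition. Given maps $\pi_1,\dots,\pi_6$ from $G$ to $G$, the six-round Feistel network sends a plaintext $(L,R)$ to the ciphertext $(S,T)$ defined by

$$
\begin{aligned}
X&=L+\pi_1(R), & Y&=R+\pi_2(X), & Z&=X+\pi_3(Y),\\
U&=Y+\pi_4(Z), & S&=Z+\pi_5(U), & T&=U+\pi_6(S).
\end{aligned}\tag{1.1}
$$

This is a permutation of $G^2$. An adversary with unlimited computing power makes $q$ adaptive queries to a permutation of $G^2$ or to its inverse, and then outputs a bit. Its *advantage* is the difference between the probabilities that it outputs 1 when the permutation is (1.1) and when it is uniformly random. Let $\mathrm{Adv}(q)$ be the largest possible advantage.

Luby and Rackoff [6] proved that four rounds with independent random functions are secure for $q\ll N^{1/2}$, the birthday bound. Patarin [8] extended the range to $q\ll N$ for six rounds. Cogliati, Dutta, Nandi, Patarin and Saha [2] gave a complete proof of the underlying counting theorem, known as mirror theory, and revisited the six-round bound.

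In applications the round function is often a block cipher, so its values are sampled without replacement. A random permutation can be distinguished from a random function after about $N^{1/2}$ queries. Exchanging one for the other therefore gives only the birthday bound, however many rounds are used.

Feistel networks with permutation round functions were studied by Piret [9], and generic attacks were given by Treger and Patarin [10]. Guo and Zhang [3] obtained security up to $N^{2/3}$ queries, with five rounds for encryption queries and seven rounds when decryption is also allowed. Chakraborty and Saha [1] raised both results to $n$-bit security by developing a mirror theory for three permutations. These results leave open whether permutations really require a seventh round. To our knowledge, no bound beyond the birthday bound was known for six rounds with queries in both directions.

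We show that the seventh round is unnecessary. The difficulty is that conditioning on $\pi_1$ and $\pi_6$ leaves two hidden values, $Y$ and $Z$, in each query, and these are related by equations whose right-hand sides the adversary can choose. We condition alternately on all the $Z$ values and on all the $Y$ values. Each conditioning leaves a linear system in three permutations, and a switching argument shows that the next answer is almost uniform. We can then couple the cipher to an experiment with independent uniform answers and carry out all remaining estimates there. Coupling was used by Hoang and Rogaway [4] for networks with many rounds. Our switching is a version of Kempe's interchange [5].

Section 2 states the main theorem, and Section 3 weakens the assumption on the outer rounds. Section 4 isolates the four ingredients of the argument. All proofs are in the Appendix.

## 2. Security of six rounds

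**Theorem 2.1.** *There is an absolute constant $C$ with the following property. If $\pi_1,\dots,\pi_6$ are independent uniform permutations of $G$, then for all $n,q\ge1$,*

$$\mathrm{Adv}(q)\le C\,\frac{n^8q}{2^n}. \tag{2.1}$$

**Remark 2.1.** The threshold $N/n^8$ is optimal up to a polynomial factor in $n$. For $N\ge8$, query $4N$ fixed distinct plaintexts. The network can produce at most $(N!)^6\le N^{6N}$ lists of answers. A uniform permutation produces at least $(N^2/2)^{4N}$ equally likely lists. Hence $\mathrm{Adv}(4N)\ge1-(4/N)^{2N}$.

**Remark 2.2.** Four rounds do not suffice. Their output is $(Z,U)$. For fixed $R$, the map from $L$ to $L+Z=\pi_1(R)+\pi_3(Y)$ is injective, whereas a uniform permutation produces a repetition after $O(N^{1/2})$ queries. The least number of rounds giving nearly $n$-bit security is therefore five or six. We do not settle the case of five rounds.

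**Remark 2.3.** Suppose the $\pi_k$ are replaced by a block cipher under six independent keys. By the usual hybrid argument, (2.1) then holds for efficient adversaries after adding six times the $q$-query pseudorandom permutation advantage of that cipher. No birthday term appears.

**Example 2.1 (Forced collisions).** Suppose four queries satisfy $X_1=X_2$, $X_3=X_4$ and $R_1+R_2=R_3+R_4$. Then $Y_1=Y_3$ forces $Y_2=Y_4$. An adversary that uses only two values of $R$ can arrange the relation among the $R_j$, and a rough count suggests about $q^4/N^3$ such configurations. Our proof therefore allows these collisions. It excludes only forced collisions of a more harmful kind, described in Section 4.4.

## 3. Hash functions in the outer rounds

Naor and Reingold [7] observed that the outer rounds of a Luby–Rackoff cipher can be replaced by hashing. A version of this holds here. Call a random map $f:G\to G$ *spread* if

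$$\mathrm P\{f(x_0)=y\mid f(x_1),\dots,f(x_k)\}\le 2/N$$

for all $y$, all $k\le 2n+1$ and all distinct $x_0,\dots,x_k$. A uniform permutation is spread when $2n+1\le N/2$. A uniform polynomial of degree at most $2n+1$ over the field with $N$ elements is also spread.

**Theorem 3.1.** *The bound (2.1) holds whenever $\pi_1,\dots,\pi_6$ are independent, $\pi_1$ and $\pi_6$ are spread, and $\pi_2,\dots,\pi_5$ are uniform permutations.*

Thus four block cipher calls and two polynomial evaluations suffice.

## 4. Four ingredients of the proof

We work under the assumptions of Theorem 3.1. We may assume that

$$n^8q\le 2^{-12}N, \tag{4.1}$$

since otherwise (2.1) is trivial. We may also assume that the adversary is deterministic, makes exactly $q$ queries, and never submits a plaintext or ciphertext already present in the transcript. The values in (1.1) belonging to query $j$ carry the subscript $j$.

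Encryption queries are called *forward* and decryption queries *backward*. The substitution

$$(L,R,X,Y,Z,U,S,T)\leftrightarrow(T,S,U,Z,Y,X,R,L),\qquad \pi_k\leftrightarrow\pi_{7-k} \tag{4.2}$$

preserves (1.1) and interchanges the two directions. Every definition and statement about a forward query applies to backward queries through (4.2).

Put $M=4n^3$ and $K=nM$. All constants in $O(\cdot)$ are absolute.

### 4.1. Sums of permutation values

Let $\phi_1,\phi_2,\phi_3$ be independent uniform permutations of $G$. A *site* is a pair $v=(k,x)$, and its value is $\phi(v)=\phi_k(x)$.

Consider a graph on a set of at most $d$ sites, and call its connected components *bodies*. Attach to each edge $vw$ an equation $\phi(v)+\phi(w)=c_{vw}$. Condition on all these equations, assuming that together they have positive probability.

**Lemma 4.1.** *Suppose every body has at most $\kappa$ sites and $\kappa d\le N/4$. Let $v$ and $w$ lie in different bodies. Then:*

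*(i) $\phi(v)+\phi(w)$ takes each value with probability at most $2/N$;*

*(ii) its law is within total variation distance $4\kappa^2/N$ of the uniform law.*

No assumption is made on the constants $c_{vw}$, and the graph may have cycles. This is what permits the collisions of Example 2.1.

### 4.2. The effect of one query

Two queries have an *$X$-collision* if their $X$ values agree, and similarly for $Y$, $Z$ and $U$. The *state* after $i$ queries consists of $\pi_1$, $\pi_6$, the transcript, and the record of which pairs have a $Y$-collision or a $Z$-collision. It determines every $X_j$ and $U_j$, but it does not include the values $Y_j$ and $Z_j$.

A *component* is a class of queries connected by collisions of any of the four kinds. Two queries are *$Y$-tied* if they are connected by $X$-, $Y$- and $Z$-collisions. They are *$Z$-tied* if they are connected by $Y$-, $Z$- and $U$-collisions.

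Suppose query $i$ is forward. Let $\mathcal X$ be the set of $j<i$ with $X_j=X_i$. Let $\lambda_Y$ be the least $j<i$ with $Y_j=Y_i$, or $\varnothing$ if there is none, and define $\lambda_Z$ in the same way. The pair $\lambda=(\lambda_Y,\lambda_Z)$ and the answer determine the new state.

**Lemma 4.2.** *Condition on a state after $i-1$ queries that has positive probability and whose components have at most $K$ queries. Suppose query $i$ is forward.*

*(a) $\mathrm P\{\lambda_Y=j\}\le2/N$, unless $j$ is $Y$-tied to a member of $\mathcal X$.*

*(b) $\mathrm P\{\lambda_Z=j\mid\lambda_Y\}\le2/N$, unless $j$ is $Z$-tied to $\lambda_Y$.*

*(c) Suppose $\lambda_Z$ lies in no component meeting $\mathcal X\cup\{\lambda_Y\}$. Then, given $\lambda$, the law of the answer is within total variation distance $300K^2/N$ of the uniform law on $G^2$.*

Here and below, $\varnothing$ belongs to no component and is tied to no query.

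### 4.3. Collisions produced by the outer rounds

In the *uniform experiment*, the answers are independent uniform elements of $G^2$, independent of $(\pi_1,\pi_6)$. We still define $X_j=L_j+\pi_1(R_j)$ and $U_j=T_j+\pi_6(S_j)$.

A *cluster* is a class of queries in $\{1,\dots,q\}$ connected by $X$- and $U$-collisions only. For $c\in G$ put

$$m(c)=\#\{(a,a'):X_a=X_{a'},\ U_a+R_a+R_{a'}=c\},$$

where $a'=a$ is allowed. Let $m^*(c)$ be the corresponding count under (4.2).

**Lemma 4.3.** *In the uniform experiment, the following hold with probability $1-O(n^2q/N)$:*

*(i) no value of $X$ or of $U$ is shared by more than $n$ queries;*

*(ii) every cluster has at most $M$ queries;*

*(iii) $\sum_c m(c)^2\le2nq$ and $\sum_c m^*(c)^2\le2nq$.*

### 4.4. A simulation with uniform answers

We now add simulated $Y$- and $Z$-collisions to the uniform experiment. At step $i$, draw $\lambda$ from its conditional law for the real cipher, given the current state. Draw the answer uniformly and independently of $\lambda$.

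At a forward step, four kinds of *failure* can occur. Components and blocks in (F1)–(F3) refer to the state before the step. A *left block* is a class of queries connected by $X$- and $Y$-collisions, and a *right block* is a class connected by $Z$- and $U$-collisions.

- **(F1)** $\lambda_Y$ lies in the component containing $\mathcal X$, but not in the left block containing $\mathcal X$.
- **(F2)** $\lambda_Z$ lies in a component meeting $\mathcal X\cup\{\lambda_Y\}$.
- **(F3)** $U_i=U_j$ for some $j$ in a component meeting $\mathcal X\cup\{\lambda_Y,\lambda_Z\}$.
- **(F4)** The new state has a component with more than $K$ queries.

The simulation *stops* at the first failure, or on reaching a state that has probability zero for the real cipher. After it stops, the answers remain uniform, but no more $Y$- or $Z$-collisions are generated.

The forced collision in Example 2.1 stays inside one left block, so it is not a failure.

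**Lemma 4.4.** *The probability that the simulation stops because of a failure is $O(n^5q/N)$.*

## 5. Conclusion

Six Feistel rounds with random permutations give $n-O(\log n)$ bits of security against adaptive queries in both directions. This matches the number of rounds in the classical theorem for random functions.

The result is asymptotic. We have not optimized $C$ or the exponent 8, and (2.1) should not be read as a numerical guarantee for a particular block length. Five rounds remain open. In that case the adversary can directly choose the arguments of one of the three permutations in our linear systems, so the bodies in Lemma 4.1 need not be small.

## Appendix: Proofs

### A.1. Proof of Lemma 4.1

Restrict $\phi$ to the sites of the graph. The restriction is uniform among assignments that satisfy the equations and are injective on the sites of each permutation, because all such assignments have the same number of extensions.

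The values on a body $B$ are determined by the value $t_B$ at one chosen site. Given the values on all other bodies, $t_B$ is uniform on a set that omits at most $\kappa d$ elements. Therefore

$$\mathrm P\{t_B=t\mid\text{the values on any collection of other bodies}\}\le2/N. \tag{A.1}$$

This proves (i).

For $\delta\ne0$, call two bodies *$\delta$-adjacent* if they contain sites $x,x'$ of the same permutation with $\phi(x)+\phi(x')=\delta$. Define $\sigma_\delta\phi$ by adding $\delta$ to the values on every body connected to the body of $v$ by $\delta$-adjacencies.

This operation preserves the equations. If two sites belong to the same permutation and exactly one of them moves, their sum lies outside $\{0,\delta\}$ both before and after the move. Hence injectivity and all $\delta$-adjacencies are preserved. It follows that $\sigma_\delta$ is an involution and preserves the law of $\phi$.

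Let $\sigma_0$ be the identity, and choose $\delta$ uniformly in $G$, independently of $\phi$. Write $\Delta(\phi)=\phi(v)+\phi(w)$. Then $\Delta(\sigma_\delta\phi)$ has the law of $\Delta(\phi)$, while $\Delta(\phi)+\delta$ is uniform. These two variables agree unless $\delta\ne0$ and the bodies of $v$ and $w$ are $\delta$-connected.

Fix $\delta\ne0$ and consider a simple path of $r\ge1$ adjacencies between those bodies. There are at most $\kappa^2(\kappa d)^{r-1}$ choices for the sites realizing the adjacencies. By (A.1), each choice has probability at most $(2/N)^r$. The probability of a connection is thus at most

$$\frac{2\kappa^2}{N}\sum_{r\ge1}\Bigl(\frac{2\kappa d}{N}\Bigr)^{r-1}\le\frac{4\kappa^2}{N}.$$

This proves (ii). ∎

### A.2. Proof of Lemma 4.2

Since the adversary is deterministic, conditioning on the transcript means conditioning on (1.1) for the queries it contains. We refine this conditioning in two ways.

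First, condition also on $\pi_5$ and on all $Z_j$, $j<i$. Then $(\pi_2,\pi_3^{-1},\pi_4)$ is a triple of independent uniform permutations conditioned on

$$\pi_2(X_j)+\pi_3^{-1}(X_j+Z_j)=R_j,\qquad \pi_3^{-1}(X_j+Z_j)+\pi_4(Z_j)=U_j. \tag{A.2}$$

The collision record imposes no further condition, since $Y_j=Y_l$ exactly when $X_j+Z_j=X_l+Z_l$. The sites of two queries lie in the same body exactly when the queries are $Y$-tied.

Second, condition instead on $\pi_2$, which determines all $Y_j$, $j\le i$. Then $(\pi_3,\pi_4^{-1},\pi_5)$ is a triple of independent uniform permutations conditioned on

$$\pi_3(Y_j)+\pi_4^{-1}(Y_j+U_j)=X_j,\qquad \pi_4^{-1}(Y_j+U_j)+\pi_5(U_j)=S_j \tag{A.3}$$

for $j<i$. Here bodies correspond to $Z$-tied classes.

In either system a body has at most $3K$ sites, and one additional equation produces bodies of at most $6K$ sites. By (4.1), Lemma 4.1 applies below with $\kappa=6K$ and $d=3q$. An unused site is treated as a body by itself. Each bound obtained under a finer conditioning can then be averaged.

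(a) In the first system, $Y_i=Y_j$ is the event

$$\pi_2(X_i)+\pi_3^{-1}(X_j+Z_j)=R_i.$$

The two sites lie in different bodies unless $j$ is $Y$-tied to $\mathcal X$. Apply Lemma 4.1(i).

(b) In the second system, $\lambda_Y$ is known, and $Z_i=Z_j$ is the event

$$\pi_3(Y_i)+\pi_4^{-1}(Y_j+U_j)=X_i.$$

The two sites lie in different bodies unless $j$ is $Z$-tied to $\lambda_Y$. Apply Lemma 4.1(i) again.

(c) In the first system, condition further on $Z_i$. This determines $\lambda$ and adds the single equation $\pi_2(X_i)+\pi_3^{-1}(X_i+Z_i)=R_i$. We have

$$U_i=R_i+\pi_2(X_i)+\pi_4(Z_i).$$

The hypothesis on $\lambda_Z$ puts these two sites in different bodies. By Lemma 4.1(ii), the law of $U_i$ given $\lambda$ is within $144K^2/N$ of uniform.

In the second system, condition further on $U_i$. This also determines $\lambda$, because $Z_i=Z_j$ exactly when $Y_i+U_i=Y_j+U_j$. It adds the single equation $\pi_3(Y_i)+\pi_4^{-1}(Y_i+U_i)=X_i$. We have

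$$S_i=X_i+\pi_3(Y_i)+\pi_5(U_i).$$

These two sites lie in different bodies unless $U_i=U_j$ for some $j$ in the component of $\lambda_Y$ or of $\lambda_Z$. Hence, for all but at most $2K$ values of $U_i$, the law of $S_i$ given $(\lambda,U_i)$ is within $144K^2/N$ of uniform.

It follows that $(U_i,S_i)$ is within $(288K^2+2K)/N$ of uniform. Given $\pi_6$, this pair is in bijection with the answer $(S_i,T_i)$. ∎

### A.3. Proof of Lemma 4.3

*The transcript.* With probability at least $1-q^2/N^2$, all plaintexts are distinct and all ciphertexts are distinct.

Each of the following quantities is uniform given the preceding transcript: $R_j$ for a backward query, $S_j$ for a forward query, and $R_j+T_j$ and $L_j+S_j$ for any query. For each of the four, the probability that some value occurs more than $n$ times is at most $q(q/N)^n\le q/N$.

Fix a transcript with none of these exceptions. The only remaining randomness is that of $\pi_1$ and $\pi_6$. Distinct queries with equal $X$ now have different $R$, and distinct queries with equal $U$ have different $S$.

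(i) Since $\pi_1$ is spread, the probability that $n+1$ queries share a value of $X$ is at most $q^{n+1}(2/N)^n\le q/N$. The same argument applies to $U$.

(ii) Regard query $j$ as an edge joining a left vertex $X_j$ to a right vertex $U_j$. Its *arguments* are $R_j$ on the left and $S_j$ on the right, with left and right arguments regarded as distinct objects.

For a set $A$ of arguments, call a query *closed* if both its arguments belong to $A$. Call the endpoints of closed queries *known*. Every closed query has an argument in $A$ that came from its answer, and each argument arises in this way at most $n$ times. There are therefore at most $n|A|$ closed queries and at most $2n|A|$ known vertices. The known vertices are determined by the values of $\pi_1$ and $\pi_6$ on $A$.

An *extension* of $A$ is one of the following.

1. A query $e$ is incident to a known vertex, and its argument on that side is outside $A$. Add that argument to $A$.
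2. A query $e$ is incident to a known vertex, its argument on that side is in $A$, and its other argument is outside $A$. Moreover, another query $e'$ shares the other endpoint of $e$. Add the arguments of $e$ and $e'$ on that other side.

Whether a proposed extension is valid depends only on the values of $\pi_1,\pi_6$ on the enlarged set.

Suppose $|A|\le2n$, and condition on the values on $A$. The expected number of extensions of the first kind is at most $q\cdot2n|A|\cdot2/N$.

For the second kind, the known vertex and the argument on that side determine $e$. There are at most $q$ choices of $e'$. Its argument on the other side differs from that of $e$, so the required equality has probability at most $2/N$. The expected number is at most $2n|A|^2\cdot q\cdot2/N$.

The two expectations sum to at most $24n^3q/N\le1/2$. Start with the two arguments of any query. Each extension adds at most two arguments, so $|A|\le2n$ before each of the first $n$ extensions. The expected number of sequences of $n$ successive extensions, over all starting queries, is thus at most $q2^{-n}=q/N$.

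Suppose there is no such sequence and (i) holds. Starting from any query, we reach a set $A$ with $|A|\le2n$ and no extension. Every edge incident to a known vertex is then either closed or has degree one at its other endpoint. Hence the whole cluster of the starting query consists of edges incident to known vertices. It has at most $2n|A|\cdot n\le4n^3$ edges.

(iii) By symmetry it suffices to treat $m$. On (i), there are at most $nq$ pairs $(a,a')$ with $X_a=X_{a'}$. It remains to count ordered pairs of distinct pairs $(a,a')$, $(b,b')$ satisfying

$$X_a=X_{a'},\qquad X_b=X_{b'},\qquad U_a+R_a+R_{a'}=U_b+R_b+R_{b'}.$$

Necessarily $a\ne b$. Indeed, $a=b$ would give $R_{a'}=R_{b'}$ and $X_{a'}=X_{b'}$, and so $a'=b'$.

Suppose $S_a\ne S_b$. Given $\pi_1$, the last equality has probability at most $2/N$. On the event that the $X$ values satisfy (i), these cases contribute at most $2n^2q^2/N$ in expectation.

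Suppose $S_a=S_b$. Then $T_a\ne T_b$, and the last equality becomes

$$T_a+R_a+R_{a'}=T_b+R_b+R_{b'}. \tag{A.4}$$

It is impossible that both $a'=a$ and $b'=b$. If only $a'=a$, then $(b,b')$ determines the ciphertext of $a$, while $X_b=X_{b'}$ has probability at most $2/N$. This case and its symmetric counterpart contribute at most $4q^2/N$.

Finally, let $a'\ne a$ and $b'\ne b$. By (A.4), the pairs $\{R_a,R_{a'}\}$ and $\{R_b,R_{b'}\}$ differ. The two $X$-collisions therefore have joint probability at most $4/N^2$. Given $a',b,b'$, equation (A.4) determines $R_a+T_a$, leaving at most $n$ choices of $a$. The contribution is at most $4nq^3/N^2$.

The total expectation is at most $10n^2q^2/N$. By Markov's inequality, and apart from the exceptional event in (i), the count exceeds $q$ with probability at most $10n^2q/N$. Otherwise $\sum_c m(c)^2\le nq+q\le2nq$. ∎

### A.4. Proof of Lemma 4.4

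We treat failures at forward steps. Backward steps follow from (4.2).

*Step 1: a forest.* Let $\Gamma$ be the bipartite multigraph whose vertices are the left and right blocks. Each query is an edge joining its two blocks.

Before the first failure, $\Gamma$ is a forest. Indeed, without (F1), a forward step identifies two left vertices only if they lie in different trees. Without (F2) and (F3), the right vertices involved lie in further, distinct trees. The new edge then joins two different trees. If a side has no collision, its endpoint is a new vertex.

At a forward step $i$, call $\{i,\lambda_Y\}$ a *primary $Y$-link* if $\lambda_Y\ne\varnothing$ lies outside the component containing $\mathcal X$. Call $\{i,\lambda_Z\}$ a *primary $Z$-link* if $\lambda_Z\ne\varnothing$ and (F2) does not occur. As long as (F1)–(F3) have not occurred:

- every left block is connected by $X$-collisions and primary $Y$-links;
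- every right block is connected by $U$-collisions and primary $Z$-links.

This follows by induction, because a new collision that gives no primary link either is an $X$- or $U$-collision or stays within one block.

Let $\omega$ consist of $\pi_1,\pi_6$ and all $q$ answers. We may generate $\omega$ first and then generate the successive pairs $\lambda$. Lemma 4.2(a,b), applied in time order, gives

$$\mathrm P\{r\text{ specified distinct primary links all occur}\mid\omega\}\le(2/N)^r. \tag{A.5}$$

Call $\omega$ *good* if it satisfies the conclusions of Lemma 4.3.

*Step 2: failures that are not forced.* The answer is uniform and independent of $\lambda$, so (F3) has probability at most $3K/N$ at each step.

By Lemma 4.2(a), the event that (F1) occurs with $\lambda_Y$ not $Y$-tied to $\mathcal X$ has probability at most $2K/N$. By Lemma 4.2(b), the event that (F2) occurs with $\lambda_Z$ not $Z$-tied to $\lambda_Y$ has probability at most $4K/N$. These events contribute $O(Kq/N)$ in total.

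From now on, fix a good $\omega$.

*Step 3: large components.* Suppose (F4) occurs and none of (F1)–(F3) has occurred. A component with more than $nM$ queries meets at least $n+1$ clusters, and these clusters are connected by primary links.

We can therefore find $n$ such links, each attaching a new cluster to those already selected. There are at most $q$ choices for the first cluster. Each link has at most $nM$ choices for its old endpoint, $q$ for its new endpoint, and two for its type. By (A.5), the probability is at most

$$q(4nMq/N)^n\le q/N.$$

*Step 4: forced occurrences of (F1).* Suppose $\lambda_Y$ is $Y$-tied to $\mathcal X$ but lies in another left block. Choose a shortest sequence of left blocks $B_0,\dots,B_t$, with $t\ge1$, such that $\mathcal X\subseteq B_0$, $\lambda_Y\in B_t$, and there are queries

$$a_s\in B_{s-1},\qquad b_s\in B_s,\qquad Z_{a_s}=Z_{b_s}\qquad(1\le s\le t).$$

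Minimality gives $a_s\ne b_s$ and $b_s\ne a_{s+1}$. The edges $a_1,b_1,\dots,a_t,b_t$ thus form a nonbacktracking walk in the forest $\Gamma$. All blocks on this walk are distinct.

Adjoin $i$ to $B_0$ through its $X$-collisions. We construct a walk on queries from $i$ to $\lambda_Y$, passing through $a_1,b_1,\dots,a_t,b_t$. Inside each left block, use a shortest path of $X$-collisions and primary $Y$-links. From $a_s$ to $b_s$, use a shortest path of $U$-collisions and primary $Z$-links in their right block.

Each of the latter paths contains a primary link, since equal $Z$ and equal $U$ would imply equal ciphertexts. The whole walk uses some number $r\ge1$ of distinct primary links.

The state and $\lambda$ have positive probability for the real cipher. In a compatible realization, an $X$-collision between $j$ and $l$ gives $Y_j+Y_l=R_j+R_l$. A $Z$-collision gives $Y_j+Y_l=U_j+U_l$. Since $Y_i=Y_{\lambda_Y}$, we obtain

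$$\sum_{X\text{-steps }(j,l)}(R_j+R_l)+\sum_{s=1}^t(U_{a_s}+U_{b_s})=0. \tag{A.6}$$

This is a relation among quantities determined by $\omega$.

Cut the walk at its primary links, producing $r+1$ *pieces*. Every passage through a right block contains a link. Each piece is therefore a sequence of four queries, with repetitions allowed, whose consecutive terms agree in $U$, $X$ and $U$, respectively.

Assign each term of (A.6) to the piece in which it occurs. The *contribution* of a piece is then a sum of some of the eight values $R,U$ of its four terms. By Lemma 4.3(i), there are at most $2^8n^3q$ choices for a piece together with its contribution.

Two different pieces have special contributions. The piece passing through $a_1$ contributes $U_a+R_a+R_{a'}$, where $a=a_1$ and $X_{a'}=X_a$, possibly with $a'=a$. The piece passing through $b_t$ has a contribution of the same form, with $a=b_t$. Each is determined by its pair $(a,a')$ and at most $n$ choices of a $U$-neighbor.

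Once the other pieces are chosen, (A.6) prescribes the sum $c'$ of the two special contributions. By Cauchy–Schwarz and Lemma 4.3(iii), the number of choices for the two special pieces is at most

$$n^2\sum_c m(c)m(c+c')\le2n^3q.$$

There are at most $(r+1)^2$ choices for their positions and $2^r$ choices for the link types. The pieces and types determine the links. By (A.5), the probability of a forced (F1), over all forward steps, is at most

$$\sum_{r\ge1}(r+1)^2\,2^r(2^8n^3q)^{r-1}(2n^3q)(2/N)^r=O(n^3q/N).$$

*Step 5: forced occurrences of (F2).* Suppose $\lambda_Z$ is $Z$-tied to $\lambda_Y$ and (F1) does not occur. Identify the left blocks of $\mathcal X$ and $\lambda_Y$, and adjoin $i$ to the resulting block. The graph of the earlier queries remains a forest. The enlarged left block is connected by $X$-collisions and primary $Y$-links, possibly including one from step $i$.

Choose a shortest sequence of earlier queries $a_1,b_1,\dots,a_t,b_t=\lambda_Z$ such that:

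- $Y_{a_1}=Y_i$;
- $a_s$ and $b_s$ lie in the same right block for every $s$;
- $Y_{b_s}=Y_{a_{s+1}}$ for $s<t$.

Minimality gives $a_s\ne b_s$ and $b_s\ne a_{s+1}$ for $s<t$. The edges $a_1,b_1,\dots,a_t$ again form a nonbacktracking walk, so the blocks visited are distinct.

Join $i$ to $a_1$, and each $b_s$ to $a_{s+1}$, by shortest paths of $X$-collisions and primary $Y$-links in the left blocks. Each such path contains a primary link, since equal $X$ and equal $Y$ would imply equal plaintexts. Join each $a_s$ to $b_s$ by a shortest path of $U$-collisions and primary $Z$-links. The resulting walk has $r\ge1$ distinct primary links.

In a compatible realization of the cipher, a $Y$-collision gives $Z_j+Z_l=X_j+X_l$, and a $U$-collision gives $Z_j+Z_l=S_j+S_l$. Since $Z_i=Z_{\lambda_Z}$,

$$X_i+X_{a_1}+\sum_{s<t}(X_{b_s}+X_{a_{s+1}})+\sum_{U\text{-steps }(j,l)}(S_j+S_l)=0. \tag{A.7}$$

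Cut at the primary links as before. Each piece now consists of four queries whose consecutive terms agree in $X$, $U$ and $X$. Together with its contribution to (A.7), it has at most $2^8n^3q$ possibilities.

The first piece consists of $i$ and at most one $X$-neighbor, and it contributes exactly $X_i$. Given the other $r$ pieces, (A.7) determines $X_i$. By Lemma 4.3(i), at most $n^2$ choices remain for the first piece. Thus the probability of a forced (F2), over all forward steps, is at most

$$\sum_{r\ge1}n^2\,2^r(2^8n^3q)^r(2/N)^r=O(n^5q/N).$$

Adding Steps 2–5, their backward counterparts, and the probability that $\omega$ is not good proves the lemma. ∎

### A.5. Proofs of Theorems 3.1 and 2.1

Run the real cipher and the simulation with the same $\pi_1$ and $\pi_6$. As long as their states agree and the simulation has not stopped, use the same $\lambda$ in both. Unless (F2) occurs, Lemma 4.2(c) lets us couple the two answers so that they differ with probability at most $300K^2/N$.

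A state common to the two processes has positive probability for the real cipher. The transcripts can therefore differ only if the simulation stops because of a failure or one of these answer couplings fails. By Lemma 4.4, the real transcript and the transcript of the uniform experiment are at total variation distance at most

$$300K^2q/N+O(n^5q/N)=O(n^8q/N).$$

The uniform experiment can be coupled to a uniform permutation of $G^2$ until an answer repeats an earlier plaintext or ciphertext. This has probability at most $q^2/N^2$. The triangle inequality proves Theorem 3.1.

Under (4.1), uniform permutations are spread, so Theorem 2.1 follows. ∎
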